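\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem*{thA}{Theorem \ref{Enr}}
\newtheorem*{thB}{Theorem \ref{Unif}}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}
\newtheorem{quest}{Question}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\H{\mathbb H}
\def\cO{\mathcal O}\def\cZ{\mathcal Z}\def\cE{\mathcal E}\def\cP{\mathcal P}
\def\cD{\mathcal D}\def\cU{\mathcal U}\def\cY{\mathcal Y}
\def\Pic{\mathrm{Pic}}\def\Hom{\mathrm{Hom}}\def\Adm{\mathrm{Adm}}\def\Def{\mathrm{Def}}
\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}

\begin{document}

\title[Contractions of class VII surfaces and period spaces]{Singular contractions of class VII surfaces as boundary points of period spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

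\begin{abstract}
Contracting a cycle of rational curves in a class VII surface gives a non-algebraic normal surface, which is often a limit of Enriques or rational surfaces. Dloussky and Teleman asked which families have such a limit.

We answer their question for Enriques surfaces. A family converges to a surface with a single cusp if and only if its period point tends to one particular boundary point of the Baily--Borel compactification. The germ of the compactification at this point is the deformation space of a contracted half-Inoue surface.

We also answer the question for rational surfaces with an anti-canonical cycle and Inoue--Hirzebruch limits. The answer follows from a global Torelli theorem for the deformations of an arbitrary cusp, which determines the local ring of the normalization of every smoothing component. The main tool is an integral identity which bounds the graphs of isomorphisms in a non-K\"ahlerian degeneration.
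\end{abstract}
\maketitle

\section{Introduction}

\subsection{The results}

The study of class VII surfaces has been organized around the global spherical shell conjecture, a proof of which has recently been announced \cite{OAI}. One approach to that conjecture revealed a link between class VII surfaces and projective ones. Let $Y$ be obtained from a minimal class VII surface $X$ by contracting a cycle of rational curves with negative self-intersection. Dloussky and Teleman \cite{DT} proved that $Y$ is smoothable as soon as its cusp is. They showed that its smooth deformations are Enriques surfaces if $X$ is a half-Inoue surface, and rational surfaces otherwise. They left open the converse problems \cite[Questions 2, 3]{DT}:

\begin{quest}\label{Q1}
Which families of Enriques surfaces over the punctured disc converge to a surface whose only singularity is a cusp?
\end{quest}
\begin{quest}\label{Q2}
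Which families of rational surfaces have such a limit?
\end{quest}

We say that a holomorphic family $(S_t)_{t\in\Delta^*}$ of smooth surfaces \emph{converges} to a normal surface $Y$ if, over a smaller disc, there is a proper flat family $(Y_t)$ with the following properties: $Y_0=Y$, and for $t\neq0$ the surface $Y_t$ has at most rational double points and minimal resolution isomorphic to $S_t$. If $S_t$ has no $(-2)$-curve, this says that $Y_t\simeq S_t$.

Let $\cP$ be the Baily--Borel compactification of the period space of Enriques surfaces. It has two zero-dimensional boundary components. Let $\xi$ be the one defined by an isotropic vector of divisibility one (see section \ref{EnrSec}). Let $Y_1$ be the contraction of the half-Inoue surface with $b_2=1$. Its singularity is the cusp $x^2+y^3+z^7+xyz=0$.

\begin{thA}
\begin{enumerate}
\item A family of Enriques surfaces over $\Delta^*$ converges to a surface whose only singularity is a cusp if and only if its period point tends to $\xi$. In this case it converges to $Y_1$.
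\item The period map extends to an isomorphism of germs $\Def(Y_1)\to(\cP,\xi)$.
\end{enumerate}
\end{thA}

Thus, near $\xi$, the Baily--Borel compactification is the base of a flat family of normal surfaces, and the fibre over $\xi$ has no non-constant meromorphic function.

For Question \ref{Q2} we fix an arbitrary cusp $c$. It lies on the contraction of an Inoue--Hirzebruch surface, whose second cycle we denote by $D$. The reduced base $B$ of the semi-universal deformation of $c$ parameterizes deformations of this surface which preserve $D$. Let $B^\circ\subset B$ be the set where $c$ deforms to at most rational double points. For $b\in B^\circ$ the resolved fibre $S_b$ is a rational surface on which $D$ is anti-canonical.

Such a pair $(S,D)$ has a period point in a torsor $T_\tau$ which depends on its deformation type $\tau$, and the point is well defined modulo the monodromy group $\Adm_\tau$. The absolute values of the periods assign a \emph{length} to each curve of $S$. We write $m(S,D)$ for the infimum of the lengths of the irreducible curves which meet $D$ and are not contained in it. Precise definitions are in section \ref{PairSec}. Let $T^K_\tau\subset T_\tau$ and $B^K\subset B^\circ$ be defined by the inequality $m>K$.

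\begin{thB}
Let $K$ be sufficiently large.
\begin{enumerate}
\item The sets $T_\tau^K$ are open, $\Adm_\tau$ acts properly discontinuously on them, and the period map is a biholomorphism
$$B^K\longrightarrow\coprod_\tau T^K_\tau/\Adm_\tau\,.$$
\item A sequence $b_j\in B^\circ$ tends to $0$ if and only if $m(S_{b_j},D)\to\infty$.
\item Let $W$ be a smoothing component of $c$. There is a connected component $T$ of some $T_\tau$ such that the local ring of the normalization of $W$ is
$$\varinjlim_K\ \{\text{bounded $\Adm_\tau$-invariant holomorphic functions on }T\cap T_\tau^K\}\,.$$
\end{enumerate}
\end{thB}

It follows that a family of such pairs converges to the contracted Inoue--Hirzebruch surface, with $D$ preserved, exactly when the lengths of its curves tend uniformly to infinity (Corollary \ref{Fam}).

The main ingredients in the proofs are:
\begin{itemize}
\item A separation theorem (Theorem \ref{Sep}): distinct points of $B$ near $0$ have non-isomorphic fibres, once the identification of $D$ is fixed. It holds for every cusp, smoothable or not, and for all fibres.
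\item The Torelli theorem of Gross, Hacking and Keel \cite{GHK2}, and the existence theorem of Engel and Friedman \cite{EF}.
\item The fact that the vanishing torus of a cusp in an Enriques surface represents the canonical class (Proposition \ref{Nec}).
\end{itemize}
The global spherical shell conjecture is not used.

Looijenga \cite{Lo81} described the deformation space of $c$ by periods when $D$ has at most five components. In that range $B$ is smooth and the monodromy is governed by a root basis. For longer cycles, the smoothability criterion was proved in \cite{GHK1}, \cite{En}. Engel and Friedman \cite{EF} constructed smoothings of every deformation type and studied the periods of their semistable models. A description of each smoothing component by a tube domain modulo $\Adm_\tau$ was conjectured in Engel's thesis; see \cite[\S6]{Li}, where it is phrased in terms of Looijenga's partial compactifications. Theorem \ref{Unif} gives this description for the normalization. On the Enriques side, the smoothness of $(\cP,\xi)$ can be deduced from the invariant theory of \cite{Lo80}. What is new is its realization by a family of surfaces, and the criterion for convergence.

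The separation theorem follows the scheme of the ``main lemma'' for K3 surfaces \cite[Ch.~VIII]{BHPV}: one bounds the graphs of isomorphisms and applies Bishop's theorem. The usual bound comes from a K\"ahler class, which does not exist here. We replace it by an identity (Proposition \ref{Energy}) modelled on the antisymmetry of the Calabi invariant.

We do not settle Question \ref{Q2} for families without an anti-canonical cycle, nor for limits obtained from other class VII surfaces.

\subsection{Inoue--Hirzebruch surfaces and their deformations}\label{IHSec}

We refer to \cite{Na84} and \cite[Ch.~III]{Lo81}. Let $M\subset\R^2$ be a lattice of covolume $1$ which is preserved by $\ep\@gobble{}$\unskip the map $\varepsilon:(x_1,x_2)\mapsto(\varepsilon x_1,\varepsilon^{-1}x_2)$, where $\varepsilon>1$. The group $G=M\rtimes\langle\varepsilon\rangle$ acts freely on $\H\times\C$. Write $z_j=x_j+iy_j$, and put
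$$u=y_1y_2,\qquad \Omega=dz_1\wedge dz_2\,.$$
Adding a point $c$ at the end $u\to-\infty$ and a point $d$ at the end $u\to+\infty$ of $(\H\times\C)/G$ gives a compact normal surface $Z$ with two cusps. Every cusp occurs as $c$.

The minimal resolution $X$ of $Z$ is an Inoue--Hirzebruch surface. It has a cycle $C$ of $r$ curves over $c$ and a cycle $D=D_1+\dots+D_n$ over $d$, with $C^2=-n$ and $D^2=-r$. The surface $Z$ contains no compact curve, $\Omega$ generates its dualizing sheaf, $H^1(\cO_Z)=0$ and $\chi(\cO_Z)=2$.

For $\mu$ in the dual lattice $M^*$ put $e^\mu=\exp(2\pi i\langle\mu,z\rangle)$. On the infinite cyclic cover of a neighbourhood of $D$, the cycle becomes an infinite chain $\tilde D$, and the $e^\mu$ are meromorphic functions whose divisors are supported on $\tilde D$. At each node, the functions attached to a suitable basis of $M^*$ are local coordinates.

A tensor defined for large $u$ will be called \emph{exponentially small} if, on the sector $1\leq y_1/y_2\leq\varepsilon^2$, its coefficients and their derivatives in the coordinates $z$ are $O(e^{-\kappa\sqrt u})$ for some $\kappa>0$. A holomorphic function which vanishes along $\tilde D$ is exponentially small.

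\begin{lm}\label{NoVF}
Every $G$-invariant holomorphic vector field on $\H\times\C$ is zero.
\end{lm}
\begin{proof}
Each coefficient has an expansion $\sum a_\mu e^\mu$ with $|a_{\varepsilon\mu}|=\varepsilon^{\pm1}|a_\mu|$. In particular $a_0=0$. If $\mu\ne0$, then $\mu_2\neq0$, and we may choose $y$ with $y_1>0$ and $\mu_2y_2<0$. Along one half of the orbit of $\mu$, the numbers $\langle\varepsilon^k\mu,y\rangle$ tend geometrically to $-\infty$. Convergence of the series forces $a_\mu=0$.
\end{proof}

Hence the semi-universal deformation of $Z$ is universal. By Looijenga \cite[III.2]{Lo81}, its base is the product of the semi-universal bases of $c$ and $d$. We restrict it to the reduced base $B$ of $c$, and obtain a family $\cZ\to B$ with fibres $Z_b$ which is trivial near $d$.

The minimal resolution $S_b$ of $Z_b$ contains $D$. The singularities of $Z_b\setminus\{d\}$ are rational double points, simple elliptic singularities or cusps \cite{Ka}. Let $B^\circ$ be the open set where only rational double points occur. For $b\in B^\circ$ we have $K_{S_b}=-D$ and $\chi(\cO_{S_b})=1$, so $S_b$ is rational. By openness of versality, $B^\circ$ is a manifold, and it is dense in the union of the smoothing components. By Wahl \cite{Wa} its dimension is $10+r-n$.

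\subsection{Looijenga pairs and their periods}\label{PairSec}

In this article a \emph{pair} $(S,D)$ is a smooth rational surface with an oriented anti-canonical cycle, whose components are labelled and have the same self-intersections as in $X$. The lattice $\Lambda\subset\Pic(S)$ orthogonal to the $D_i$ is hyperbolic of rank $10+r-n$.

A choice of smooth points $p_i\in D_i$ identifies the cycle with a fixed one, and defines the period point
$$\varphi\in\Hom(\Pic(S),\C^*),\qquad\varphi(L)=L|_D^{-1}\otimes\cO_D\Big(\sum(L\cdot D_i)p_i\Big)\in\Pic^0(D)=\C^*.$$
On $\Lambda$ one has $\varphi(\alpha)=\exp(2\pi i\int_\alpha\Omega_S)$. Here $\Omega_S$ is one of the two generators of $H^0(K_S(D))$ with period $\pm1$ on the torus around a node, the sign being fixed by the orientation \cite[I.5]{Lo81}, \cite[\S3]{Fr}. We orient $D\subset X$ so that $\Omega$ has this sign.

Fix points $p_i$ on $D\subset X$. The same formula defines numbers $\varphi_X(D_j)$. A \emph{framing} of $(S,D)$ is a choice of the $p_i$ with $\varphi(D_j)=\varphi_X(D_j)$ for all $j$. Each $(S_b,D)$, $b\in B^\circ$, is framed by the trivialization near $d$.

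For a deformation type $\tau$, let $\Pi_\tau$ be its Picard lattice and $\Adm_\tau$ its monodromy group, which fixes the classes $D_j$. Put
$$T_\tau=\{\varphi\in\Hom(\Pi_\tau,\C^*)\ |\ \varphi(D_j)=\varphi_X(D_j)\text{ for all }j\}\,.$$
Each connected component of $T_\tau$ is a torsor under a torus of dimension $\mathrm{rk}\,\Lambda$. It is determined by the restriction of $\varphi$ to the saturation of $\bigoplus\Z D_j$, so it is preserved by $\Adm_\tau$. We use the results of Gross, Hacking and Keel \cite[Theorems 1.8, 5.15, Propositions 2.6, 2.9]{GHK2} in the following form.

\begin{thry}\label{GHK}
The period point defines a bijection from the isomorphism classes of framed pairs of type $\tau$ onto $T_\tau/\Adm_\tau$.
\end{thry}

Define $\lambda=\lambda_\varphi\in\Lambda_\R$ by $\lambda\cdot\alpha=-\log|\varphi(\alpha)|$ for $\alpha\in\Lambda$. The \emph{length} of a curve $E$ is $\lambda\cdot E$. The $D_i$ and the curves disjoint from $D$ have length zero.

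Let $\cE$ be the set of effective classes $\alpha$ with $\alpha\cdot D_i\geq0$ for all $i$, $\alpha\cdot D>0$ and $\alpha^2\geq-1$. For a class satisfying these three inequalities, Riemann--Roch shows that exactly one of $\alpha$, $K_S-\alpha$ is effective. By semicontinuity, $\cE$ is therefore invariant under parallel transport. Put
$$m(\lambda)=\inf_{\alpha\in\cE}\lambda\cdot\alpha\,.$$
Every irreducible curve $E\not\subset D$ which meets $D$ belongs to $\cE$. Since $D$ is negative definite, every divisor with class in $\cE$ has such a component. So $m(\lambda)$ equals $m(S,D)$ as soon as one of the two is positive.

The function $m$ is concave, and each component of $T_\tau$ is a trivial bundle of compact tori over $\Lambda_\R$. Therefore, for $K>0$, the set $T^K_\tau=\{m>K\}$ meets each component of $T_\tau$ in a connected set.

\section{A separation theorem for deformations of Inoue--Hirzebruch surfaces}

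We shrink $B$ whenever necessary. The letters $A$, $\kappa$ denote positive constants which do not depend on $b$.

\subsection{Normalizations near the cusp $d$}

\begin{lm}\label{Moser}
One can choose the trivialization of $\cZ$ near $d$, and a generator $(\Omega_b)$ of the relative dualizing sheaf, so that $\Omega_b=\Omega$ on a fixed neighbourhood of $d$.
\end{lm}
\begin{proof}
Since $H^1(\cO_Z)=0$, the form $\Omega$ extends to a generator $(\Omega_b)$. After dividing by a function of $b$, we have near $d$
$$\Omega_b=\Big(1+\sum_{\mu\neq0}a_\mu(b)e^\mu\Big)\Omega,\qquad a_\mu(0)=0,$$
and the sum vanishes along $\tilde D$. The product $|\mu_1\mu_2|$ is bounded below on $M^*\setminus\{0\}$. So $h=\sum a_\mu e^\mu/(2\pi i\mu_1)$ converges too. It vanishes along $\tilde D$ and satisfies $h\circ\varepsilon=\varepsilon h$. The map $(z_1,z_2)\mapsto(z_1+h,z_2)$ is thus a change of trivialization. It is the identity on $D$ and for $b=0$, and it pulls $\Omega$ back to $\Omega_b$.
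\end{proof}

An isomorphism $f:Z_b\to Z_{b'}$ will be called \emph{framed} if it fixes $d$ and induces the identity on $D$.

\begin{lm}\label{Asym}
Near $d$, a framed isomorphism lifts to a map $z\mapsto z+h(z)$ which commutes with $G$, with $h$ exponentially small. Moreover $f^*\Omega_{b'}=\Omega_b$.
\end{lm}
\begin{proof}
Lift $f$ to the cyclic cover so that it fixes $\tilde D$ pointwise. The function $f^*e^\mu/e^\mu$ is a unit, so it is constant on $\tilde D$. The constant is $1$ when $e^\mu$ is a coordinate on a component of $\tilde D$, and these $\mu$ generate $M^*$. Taking logarithms, we obtain $h$, which vanishes along $\tilde D$. Finally, $f^*\Omega_{b'}/\Omega_b$ is a holomorphic function on $Z_b$ with value $1$ at $d$.
\end{proof}

\subsection{Two positive forms}

We write $dd^c=2i\partial\bar\partial$. Let $w$ be coordinates for an embedding of $(\cZ,c)$ in $(\C^N\times B,0)$. Choose small concentric balls $U_0\Subset U\Subset U'$ around $c$, defined by bounds on $|w|$. Choose a Hermitian form $\omega$ on $\cZ$ which restricts to $dd^c|w|^2$ on the fibres of $U'$. We may assume that the singular points of $Z_b\setminus\{d\}$ lie in $U_0$.

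\begin{lm}\label{Forms}
On $Z_b\setminus\{d\}$ there are a real $(1,1)$-form $P_b$, a real $1$-form $\theta_b$ and a real function $\psi_b$, all smooth and depending continuously on $b$, with the following properties, where $g_b=(d\theta_b)^{1,1}+dd^c\psi_b$.
\begin{enumerate}
\item $dP_b=-\theta_b\wedge\Re\Omega_b$.
\item On $U'$, $P_b$ is a constant multiple of $\omega$ and $\theta_b=0$. On $U_0$, $\psi_b=0$.
\item Near $d$ the three objects do not depend on $b$. There $\psi_b$ extends to a smooth function vanishing at $d$, $\theta_b=y_2dx_1-y_1dx_2$, and, for constants $k_1,k_2$,
$$P_b=\Big(\frac{y_2^2}2+\frac{k_1}{y_1^2}\Big)dx_1\wedge dy_1+\Big(\frac{y_1^2}2+\frac{k_2}{y_2^2}\Big)dx_2\wedge dy_2\,.$$
\item $P_b\geq\kappa\omega$ and $g_b\geq0$ everywhere, and $g_b\geq\kappa\omega$ outside $U$.
\end{enumerate}
\end{lm}
\begin{proof}
We begin with $b=0$. Choose a smooth convex function $F(u)$ with $F=0$ for $u\leq-1$, $F=u$ for $u\geq1$, and $F''>0$ in between. The function $F-uF'$ vanishes at $\pm1$ and has derivative $-uF''$, so it is positive on $(-1,1)$. Put
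$$k=\int_{-1}^0|v|F'(v)\,dv,\quad q_1(u)=k+\int_{-1}^u(2F-vF')\,dv,\quad q_2(u)=\int_0^1vF'(uv)\,dv\,.$$
All three are positive, and $2q_2+uq_2'=F'$. Define the $G$-invariant forms
$$P=\frac{q_1}{y_1^2}\,dx_1\wedge dy_1+q_2y_1^2\,dx_2\wedge dy_2,\qquad\theta=\frac{2F-uF'}{y_1}\,dx_1-y_1F'\,dx_2\,.$$
Since $\Re\Omega=dx_1\wedge dx_2-dy_1\wedge dy_2$, we get
$$dP=\theta\wedge dy_1\wedge dy_2=-\theta\wedge\Re\Omega\,.$$
Differentiating $\theta$ gives $d\theta=\sum g_{jl}\,dx_j\wedge dy_l-F'\,\Im\Omega$, where
$$(g_{jl})=\begin{pmatrix}\big(2(F-uF')+u^2F''\big)/y_1^2&uF''\\ uF''&y_1^2F''\end{pmatrix}.$$
The determinant is $2F''(F-uF')$. So $(d\theta)^{1,1}$ is positive definite for $|u|<1$ and zero elsewhere. For $u\geq1$, the forms $P$ and $\theta$ are as in (3).

The function $\rho=-\log|u|$ is strictly plurisubharmonic where $u\neq0$, and tends to $-\infty$ at $c$ and $d$. For $u\leq-1$ we have $q_1=k$ and $q_2=k/u^2$, so $P=k\,dd^c\rho$. Near $c$, replace $\rho$ by its regularized maximum with $|w|^2-A$ for a large $A$, and do the same near $d$. We obtain a smooth strictly plurisubharmonic function $\tilde\rho$ on $Z\setminus\{u=0\}$. It equals $\rho$ for $0<|u|\leq2$, and it equals $|w|^2-A$ on $U'$ if $U'$ is small. For $u\leq-1$ we replace $P$ by $k\,dd^c\tilde\rho$. This does not affect (1).

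Let $\chi$ be a smooth convex function such that $\chi(\tilde\rho)$ vanishes on $\overline{U}_0$ and $\chi'(\tilde\rho)>0$ on the rest of $\{u<0\}$. Put $\psi^0=\chi(\tilde\rho)$ for $u<0$, and $\psi^0=\tilde\rho-\tilde\rho(d)$ for $u>0$. Let $\zeta(u)$ be a cut-off function, equal to $0$ for $|u|\leq1/3$ and to $1$ for $|u|\geq1/2$. If $\psi$ is a sufficiently small positive multiple of $\zeta\psi^0$, then $(d\theta)^{1,1}+dd^c\psi$ is positive definite outside $\overline{U}_0$. Since $\omega$ is exponentially small near $d$, (4) holds for $b=0$.

For $b\neq0$ we keep the same formulas for $P_b$ and $\psi_b$ on $U'$, in terms of $w$, and near $d$. On the remaining compact part, where the family is smooth, we extend them by a partition of unity. The exterior product with $\Re\Omega_b$ is an isomorphism from $1$-forms to $3$-forms, so (1) defines $\theta_b$. By Lemma \ref{Moser}, (2) and (3) hold. On the compact part, (4) follows by continuity.
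\end{proof}

\begin{pr}\label{Energy}
For every framed isomorphism $f:Z_b\to Z_{b'}$ one has
$$\int_{Z_b}g_b\wedge f^*P_{b'}+\int_{Z_b}f^*g_{b'}\wedge P_b\leq A\,.$$
\end{pr}
\begin{proof}
Drop the index $b$, and write $P',\theta',\psi',g'$ for the pull-backs from $Z_{b'}$. Put $Q=P-P'$ and $\vartheta=\theta-\theta'$. Since $f$ preserves the $2$-form, $dQ=-\vartheta\wedge\Re\Omega_b$. Hence $\vartheta\wedge dQ=0$, and
$$d(\vartheta\wedge Q)=d\vartheta\wedge Q\,.$$
The form $\vartheta$ vanishes near the singular points other than $d$. Near $d$, both $\vartheta$ and $Q$ are exponentially small, by Lemmas \ref{Asym} and \ref{Forms}(3). Stokes' theorem gives
\begin{equation}\label{Key}
\int(d\vartheta)^{1,1}\wedge Q=0\,.
\end{equation}

By Lemma \ref{Forms}(2) and (3), we have $|dd^cP_b|\leq A\,\Omega_b\wedge\bar\Omega_b$ and $\int|\psi_b|\,\Omega_b\wedge\bar\Omega_b\leq A$. The map $f$ preserves this volume form. So (\ref{Key}) implies that
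$$\int(g-g')\wedge(P-P')=\int(\psi-\psi')\,dd^cQ$$
is bounded independently of $b$, $b'$ and $f$.

The integrals $\int g\wedge P$ and $\int g'\wedge P'$ are also uniformly bounded. Indeed, $g_b$ vanishes on $U_0$, and near $d$ it is exponentially small while $P_b$ grows polynomially. Expanding the product proves the claim.
\end{proof}

\subsection{Limits of curves and of graphs}

Let $\Gamma$ be a compact curve in $Z_b$, or a compact surface in $Z_b\times Z_{b'}$. Then
\begin{equation}\label{Mass}
\text{its volume in $U$ (resp.\ $U\times U$) is at most $A$ times its volume outside.}
\end{equation}
To see this, let $\Psi$ be the potential of the metric on $U'$ (resp.\ $U'\times U'$), and let $\eta$ be a cut-off function equal to $1$ on the smaller set. With $l=\dim\Gamma$ we have
$$\int_\Gamma\eta\,(dd^c\Psi)^l=\int_\Gamma\Psi\,dd^c\eta\wedge(dd^c\Psi)^{l-1}\,.$$

\begin{lm}\label{Curves}
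The infimum of $\int_Eg_b$ over the compact curves $E\subset Z_b$ tends to $\infty$ as $b\to0$. For small $b$, every such curve passes through $d$.
\end{lm}
\begin{proof}
Otherwise Lemma \ref{Forms}(4) and (\ref{Mass}) give curves $E_j\subset Z_{b_j}$ of bounded area with $b_j\to0$. By Bishop's theorem a subsequence converges to a compact curve in $Z$, which is impossible. If $E$ misses $d$, then $\int_Eg_b=\int_E(d\theta_b+dd^c\psi_b)=0$.
\end{proof}

\begin{thry}\label{Sep}
If $b,b'\in B$ are sufficiently close to $0$ and there is a framed isomorphism $Z_b\to Z_{b'}$, then $b=b'$.
\end{thry}
\begin{proof}
Suppose that $f_j:Z_{b_j}\to Z_{b'_j}$ are framed isomorphisms with $b_j\neq b'_j$ and $b_j,b'_j\to0$. Let $\Gamma_j\subset\cZ\times\cZ$ be their graphs.

At a point $x$ with $x\notin U$ or $f_j(x)\notin U$, the form $\omega\wedge f_j^*\omega$ is dominated by the integrand of Proposition \ref{Energy}. So the volume of $\Gamma_j$ outside $U\times U$ is bounded. By (\ref{Mass}), its total volume is bounded. After passing to a subsequence, $\Gamma_j$ converges to a cycle $\Gamma$ in $Z\times Z$. This cycle contains $(d,d)$ and has degree one over each factor.

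The surface $Z$ has no curves. Hence a component of $\Gamma$ is either a fibre of one projection, or finite over both factors. Since $Z$ is normal, $\Gamma$ is either the graph of an automorphism, or
$$\Gamma=Z\times\{x\}+\{x'\}\times Z\,.$$

In the second case $x=d$ or $x'=d$, and by symmetry we may assume that $x=d$. Take a small closed ball in $Z\setminus(\overline U\cup\{d,x'\})$ and transport it to the nearby fibres. On these balls $f_j$ tends uniformly to $d$, so $u\circ f_j\to\infty$. Lemma \ref{Forms}(3) gives $(f_j^*P_{b'_j})^2\geq\kappa\,(u\circ f_j)^2\,\Omega_{b_j}\wedge\bar\Omega_{b_j}$ there. Positive $(1,1)$-forms satisfy $(\alpha\wedge\beta)^2\geq\alpha^2\cdot\beta^2$, as densities. Therefore $\int g_{b_j}\wedge f_j^*P_{b'_j}\to\infty$, which contradicts Proposition \ref{Energy}.

So the $f_j$ converge uniformly to an automorphism $\gamma$ of $Z$ fixing $d$, and hence $c$. By Lemma \ref{Asym}, each $f_j$ acts trivially, up to conjugation, on the local fundamental group $G$ of $d$. The same is then true of $\gamma$. Thus $\gamma$ has a lift $\tilde\gamma$ to $\H\times\C$ which commutes with $G$. The difference $\tilde\gamma-\mathrm{id}$ is an invariant vector field, so $\gamma=\mathrm{id}$ by Lemma \ref{NoVF}.

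The $\Gamma_j$ therefore converge to the diagonal of $Z$ in the Barlet space of $\cZ\times\cZ$ \cite{BM}. Nearby cycles are connected, so each lies in a fibre over $B\times B$. Normalize a component of the Barlet space containing infinitely many $\Gamma_j$. We find a holomorphic arc of cycles $\Gamma_t\subset Z_{\beta(t)}\times Z_{\beta'(t)}$ such that $\Gamma_0$ is the diagonal and $\beta\not\equiv\beta'$.

Near $t=0$, the union of the $\Gamma_t$ is finite of degree one over each of the normal threefolds $\beta^*\cZ$ and $\beta'^*\cZ$. It is thus an isomorphism between these two deformations of $Z$. Universality gives $\beta\equiv\beta'$, a contradiction.
\end{proof}

\section{From periods to smoothings}

\subsection{The length of curves}

\begin{lm}\label{Length}
For $b\in B^\circ$ and any curve $E\subset Z_b$ one has
$$\lambda_b\cdot E=2\pi\int_Eg_b,\qquad\lambda_b^2=2\pi^2\int_{U\cap Z_b}\Omega_b\wedge\bar\Omega_b+O(1)\,.$$
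Consequently $m(S_b,D)\to\infty$ and $\lambda_b^2\to\infty$ as $b\to0$. If $b_j\in B^\circ$ tends to $b\in B$ and $\lambda^2_{b_j}$ is bounded, then $b\in B^\circ$.
\end{lm}
\begin{proof}
The closed form $\sigma=d\theta_b+\Im\Omega_b$ vanishes near $D$ and equals $\Im\Omega_b$ on $U'$. So it is smooth on $S_b$, with compact support in $S_b\setminus D$. A class of $\Lambda$ is represented by a cycle in $S_b\setminus D$, on which $\sigma$ and $\Im\Omega_b$ have the same integral. Hence $\lambda_b=2\pi[\sigma]$. Integrating $\sigma$ over $E$, and $\sigma^2$ over $S_b$, gives the two formulas.

The claim on $m$ follows from Lemma \ref{Curves}. By Fatou's lemma, the volume of $U\cap Z_b$ is lower semicontinuous on $B$. By Laufer's criterion \cite{La}, it is finite exactly when the singularities in $U\cap Z_b$ are rational. This proves the remaining claims.
\end{proof}

We shrink $B$ so that $\lambda_b^2>0$ on $B^\circ$, and so that Lemma \ref{Curves} and Theorem \ref{Sep} hold on $B$. Then $Z_b$ is obtained from $S_b$ by contracting $D$ and all the curves disjoint from $D$. So the period map is injective on $B^\circ$, by Theorems \ref{GHK} and \ref{Sep}.

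Near a point of $B^\circ$, Brieskorn's simultaneous resolution gives a finite smooth cover $B'$ over which the $S_b$ form a smooth family. The period map lifts to a holomorphic map $B'\to T_\tau$. This map has finite fibres and relates manifolds of the same dimension, so it is open.

\begin{lm}\label{Shell}
There are arbitrarily small $\delta>0$ such that $m(S_b,D)$ is bounded above on $B^\circ\cap\{|b|=\delta\}$.
\end{lm}
\begin{proof}
For any $b\in B$ we have $K_{S_b}=-D-C_b$, where $C_b\geq0$ lies over the non-rational singularities other than $d$.

Suppose that $S_b$ contains a $(-1)$-curve $E$. It is not contracted in $Z_b$, so it meets $D$ by Lemma \ref{Curves}. Since $K_{S_b}\cdot E=-1$, it is disjoint from $C_b$. After resolving simultaneously the rational double points on its image, $E$ deforms to all nearby fibres, with bounded area. By Lemma \ref{Length}, $m$ is bounded above near $b$.

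Suppose now that $S_b$ is minimal. It has Kodaira dimension $-\infty$, satisfies $K^2<0$, and contains a cycle. So it is of class VII with $b_2>0$. Since $\chi(\cO_{S_b})=0$ and $\chi(\cO_{Z_b})=2$, we have $C_b\neq0$. Thus $S_b$ contains an elliptic curve or a second cycle. As $D^2<0$, Nakamura's theorems \cite[(7.1), (8.1)]{Na84} show that $S_b$ is an Inoue--Hirzebruch surface, and $Z_b$ is the contraction of its two cycles.

There are countably many such surfaces, and each has finitely many framings. By Theorem \ref{Sep}, only countably many $b$ are of this kind. We choose a sphere $\{|b|=\delta\}$ which avoids them, and conclude by compactness.
\end{proof}

\begin{lm}\label{Exist}
Every connected component of every $T_\tau$ contains periods of fibres $S_b$ with $b$ arbitrarily close to $0$.
\end{lm}
\begin{proof}
By \cite[Theorem 0.2]{EF}, the type $\tau$ is that of the general fibre in a smoothing of a contracted Inoue--Hirzebruch surface. We first check that this surface can be taken to be $X$.

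Two Inoue--Hirzebruch surfaces contain the given labelled cycle. One is $X$. The other, $X'$, is built from the half-space $y_2<0$, and its cycle $D'$ is identified with $D$ by $z\mapsto-z$. Both contain the same neighbourhood of $C$. Choose a positive smooth function $l(u)$ equal to $|u|$ for $|u|\geq1/2$. The map
$$(x,y)\mapsto\big(x,\,-uy_1/l(u),\,-l(u)/y_1\big)$$
is $G$-equivariant. It is the identity for $u\leq-1/2$ and complex conjugation for $u\geq1/2$.

For any smoothing of $c$, this map induces an orientation-preserving diffeomorphism between the two resulting pairs which sends $[D_i]$ to $-[D'_i]$. A pair is deformation equivalent to its complex conjugate, as one sees on a toric model. Passing to the conjugate corrects the signs. By \cite[Theorem 5.14]{Fr}, the two pairs have the same type. So one component of $T_\tau$ is reached.

The translations by $(\varepsilon-1)^{-1}M/M$ are automorphisms of $Z$ which act faithfully on $D$. They form a group of order $|\det(D_i\cdot D_j)|$, the order of the torsion in the first homology of the link. This is also the number of framings of a pair, so the group permutes the framings transitively. Two points of $T_\tau$ with the same restriction to $\Lambda$ differ by a change of framing, and each component of $T_\tau$ maps onto $\Hom(\Lambda,\C^*)$. Composing the identification of the central fibre with these automorphisms, we reach all the components.
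\end{proof}

\subsection{The uniformization theorem}

\begin{thry}\label{Unif}
Let $K$ be sufficiently large.
\begin{enumerate}
\item The sets $T_\tau^K$ are open, $\Adm_\tau$ acts properly discontinuously on them, and the period map is a biholomorphism $B^K\to\coprod_\tau T^K_\tau/\Adm_\tau$.
\item A sequence $b_j\in B^\circ$ tends to $0$ if and only if $m(S_{b_j},D)\to\infty$.
\item Let $W$ be a smoothing component of $c$. There is a connected component $T$ of some $T_\tau$ such that the local ring of the normalization of $W$ is the direct limit, as $K\to\infty$, of the rings of bounded $\Adm_\tau$-invariant holomorphic functions on $T\cap T_\tau^K$.
\end{enumerate}
\end{thry}
\begin{proof}
Choose $\delta$ as in Lemma \ref{Shell}, and let $K>0$ exceed the corresponding bound. Let $I\subset T_\tau$ be the set of periods of the fibres $S_b$ with $b\in B^\circ$ and $|b|<\delta$. This set is open. By Lemmas \ref{Length} and \ref{Exist}, it meets every connected component of $T_\tau^K$.

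We claim that $I\cap T_\tau^K$ is closed in $T^K_\tau$. Let $\varphi_j\in I$ tend to $\varphi\in T^K_\tau$, and let $b_j$ be the corresponding points. We may assume that $b_j\to b$ with $|b|\leq\delta$. The numbers $\lambda_{\varphi_j}^2$ are bounded, so $b\in B^\circ$ by Lemma \ref{Length}.

Using a local lift of the period map at $b$ and passing to a subsequence, we find $a_j\in\Adm_\tau$ such that $a_j\varphi_j$ converges to a period point $\varphi'$ of $S_b$. The vector $\lambda_{\varphi'}$ has positive square. The group $\Adm_\tau$ embeds in $O(\Lambda)$, which acts properly discontinuously on the vectors of positive square. So the $a_j$ take finitely many values, and $\varphi$ is a period point of $S_b$. Then $m(S_b,D)>K$, which forces $|b|<\delta$. The claim is proved.

It follows that $T^K_\tau\subset I$. On the open set $I$ the concave function $m$ is finite, hence continuous, and $\lambda^2>0$. So $T^K_\tau$ is open and the action on it is properly discontinuous. Since the period map is injective,
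$$B^K\subset\{|b|<\delta\}\,.$$
The map in (1) is a holomorphic bijection between normal spaces, hence a biholomorphism. The last inclusion holds for arbitrarily small $\delta$, provided that $K$ is large. Together with Lemma \ref{Length}, this proves (2).

For (3), note that $W\cap B^\circ$ is smooth and contains the complement of a proper analytic subset of $W$. The local ring of the normalization therefore consists of the germs at $0$ of bounded holomorphic functions on $W\cap B^\circ$. Since the germ $W$ is irreducible, (1) and (2) identify the germ of $W\cap B^\circ$ with the system $(T\cap T^K_\tau)/\Adm_\tau$, $K\to\infty$, for a single component $T$.
\end{proof}

\begin{co}\label{Fam}
Let $(S_t,D)_{t\in\Delta^*}$ be a holomorphic family of framed pairs. The following conditions are equivalent:
\begin{enumerate}
\item There is a holomorphic arc $b(t)$ in $B$ with $b(0)=0$, such that $(S_t,D)\simeq(S_{b(t)},D)$ as framed pairs for small $t\neq0$.
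\item $m(S_t,D)\to\infty$ as $t\to0$.
\end{enumerate}
The arc is then unique. If the monodromy on $\Pic(S_t)$ is trivial, these conditions are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item The periods $\varphi_t(\alpha)$ are meromorphic at $t=0$, and vanish there for all $\alpha\in\cE$.
\end{enumerate}
\end{co}
\begin{proof}
The equivalence of (1) and (2), and the uniqueness, follow from Theorem \ref{Unif} and Riemann's extension theorem.

Assume that the monodromy is trivial. The homomorphism $\alpha\mapsto\lambda_t\cdot\alpha+\log|\varphi_t(\alpha)|$ vanishes on $\Lambda$, and its values on the $D_j$ do not depend on $t$. So it does not depend on $t$. Hence (2) implies that $\varphi_t(\alpha)\to0$ for $\alpha\in\cE$. Since $\cE$ spans $\Pic\otimes\Q$, we get (3).

Conversely, (3) gives $\lambda_t=\nu\log|t|^{-1}+O(1)$ with $\nu\in\Lambda$ and $m(\nu)\geq1$. The function $m$ is homogeneous, and the cone $\{m>0\}$ is open by Theorem \ref{Unif}(1). This implies (2).
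\end{proof}

Resolving the cusp $d$ along the arc in (1), we see that the family converges to the surface obtained from $X$ by contracting $C$.

\begin{re}
Let $Y$ be the contraction of a cycle with negative self-intersection in any minimal class VII surface, and let $c$ be its cusp. The morphism $\Def(Y)\to\Def(Y,c)$ is smooth \cite[\S3.2]{DT}. So the normalized smoothing components of $Y$ are the products of those in Theorem \ref{Unif} with a smooth germ.
\end{re}

\section{Degenerations of Enriques surfaces to contractions of class VII surfaces}\label{EnrSec}

Let $S$ be an Enriques surface, $\pi:\tilde S\to S$ its K3 cover, and $\iota$ the covering involution. Put $H=H^2(\tilde S,\Z)$. The anti-invariant sublattice $N\subset H$ is isomorphic to $\mathsf U\oplus E_{10}(2)$, where $\mathsf U$ is the hyperbolic plane and $E_{10}$ is the even unimodular lattice of signature $(1,9)$.

Let $\cD$ be the period domain of $N$, and $\Gamma=O^+(N)$. An Enriques surface is determined by its point in $\cD/\Gamma$ \cite{Nam}. The zero-dimensional boundary components of the Baily--Borel compactification $\cP$ correspond to the orbits of primitive isotropic vectors $\delta\in N$. There are two orbits, according as $\delta\cdot N=\Z$ or $\delta\cdot N=2\Z$ \cite{St}, \cite{Al}. The first defines $\xi$, and for it $\delta^\perp/\delta\simeq E_{10}(2)$. Since $H$ is unimodular, $2N^*=(1-\iota)H$. Hence
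\begin{equation}\label{Div}
\delta\cdot N=2\Z\iff\delta\in(1-\iota)H\,.
\end{equation}

\subsection{The limit of the periods}

We use the standard volume asymptotics for log canonical singularities. Consider a one-parameter deformation of a rational double point, a simple elliptic singularity or a cusp, whose other fibres have at most rational double points. Put $k=0,1,2$ respectively. If $(\Omega_t)$ generates the relative dualizing sheaf, then on a fixed ball around the singular point
\begin{equation}\label{Vol}
\int\Omega_t\wedge\bar\Omega_t\asymp(\log|t|^{-1})^k\,.
\end{equation}
Indeed, by inversion of adjunction the total space, with the central fibre as boundary, is log canonical. The minimal strata of a dlt modification all have the same dimension \cite[Theorem 4.40]{Ko}. This dimension is $2-k$, as one sees on the strict transform of the central fibre. The local computation of \cite{BJ} then gives (\ref{Vol}).

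\begin{pr}\label{Nec}
Let $(S_t)$ be a family of Enriques surfaces converging to a surface $Y$.
\begin{enumerate}
\item If the singularities of $Y$ are rational double points or simple elliptic, then the period point does not tend to $\xi$.
\item If the only singularity of $Y$ is a cusp, then the period point tends to $\xi$.
\end{enumerate}
\end{pr}
\begin{proof}
The total space $\cY$ is Gorenstein. A generator of the direct image of $\omega_{\cY/\Delta}^{2}$ vanishes nowhere, because $Y$ is reduced and irreducible. So $\omega_{\cY/\Delta}$ defines an \'etale double cover $\tilde\cY$ with trivial dualizing sheaf. Its general fibres are resolved by the K3 surfaces $\tilde S_t$, and its central fibre is connected. Let $(\Omega_t)$ be a generator of its relative dualizing sheaf.

After a base change, the monodromy on $N$ is unipotent, with logarithm $\mathsf n$. By Schmid \cite{Sc}, a generator of the canonical extension of the Hodge line has square norm $\asymp(\log|t|^{-1})^j$. Here $j=0,1,2$ according as the limit in $\cP$ lies in the interior, on a boundary curve, or is a zero-dimensional boundary component. The form $\Omega_t$ differs from this generator by a holomorphic function without zeros on $\Delta^*$. Comparing with (\ref{Vol}), we find that $j$ is the largest exponent $k$ among the singularities of $Y$. This proves (1).

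In case (2) we have $j=2$. So the limit is defined by a primitive isotropic vector $\delta$, and $\ker\mathsf n$ is the orthogonal sum of $\Q\delta$ and a negative definite space. We must show that $\delta\cdot N=\Z$.

Let $X$ be the minimal resolution of $Y$, and $C$ the exceptional cycle. Then $-2K_X=2C$ and $\chi(\cO_X)=0$. As $X$ contains a cycle, it is of class VII. By Nakamura \cite[(9.2)]{Na84}, \cite{Na90}, $H_1(X,\Z)\simeq\Z$ and $H_1(C,\Z)$ has index $1$ or $2$ in it. The index is $2$, because $X$ has a connected double cover which is trivial over $C$.

Write $S_t=\mathsf M\cup_LR$. Here $\mathsf M$ is the resolved Milnor fibre, $R$ is the complement of a neighbourhood of $C$ in $X$, and $L$ is the link. The link is a torus bundle over the circle; let $\mathsf T$ be a fibre. A generator of $H^1(X,\Z)$ restricts to twice a generator of $H^1(L,\Z)$, and the latter is Poincar\'e dual to $\mathsf T$.

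The bundle $K_{S_t}$ is flat of order two. On $\mathsf M$ it is trivialized by a flat frame. On $R$ it is trivialized by a multivalued flat frame times $\exp(\pi i\Phi)$, where $d\Phi$ represents the generator of $H^1(X,\Z)$. The transition function $\exp(\pi i\Phi):L\to S^1$ represents a generator of $H^1(L,\Z)$. Therefore
$$[\mathsf T]=K_{S_t}\neq0\quad\text{in }H_2(S_t,\Z)\,.$$

Let $\gamma\in H$ be the class of a lift of $\mathsf T$ to $\tilde S_t$. Then $\pi_*\gamma=K_{S_t}$, so $\gamma\neq0$, and $\gamma+\iota\gamma=\pi^*K_{S_t}=0$. The class $\gamma\in N$ is isotropic and invariant under the monodromy. Hence it is an integral multiple of $\delta$, and so $\pi_*\delta\neq0$. But $\pi_*$ vanishes on $(1-\iota)H$. By (\ref{Div}), $\delta\cdot N=\Z$.
\end{proof}

\subsection{The classification}

The contraction $Y_1$ of the half-Inoue surface with $b_2=1$ is the quotient of the surface $Z$ with $r=n=1$ by a free involution exchanging $c$ and $d$. By Looijenga's theorem recalled in section \ref{IHSec}, $\Def(Y_1)$ is the semi-universal base $B$ of the cusp $T_{2,3,7}$. It is smooth of dimension $10$.

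For $b\neq0$ the fibre $Y_b$ has only rational double points or a simple elliptic singularity $\tilde E_8$. The smooth fibres are Enriques surfaces \cite[Theorem 5.2]{DT}, and so are the resolutions of the fibres over $B^\circ$.

\begin{thry}\label{Enr}
\begin{enumerate}
\item A family of Enriques surfaces over $\Delta^*$ converges to a surface whose only singularity is a cusp if and only if its period point tends to $\xi$. In this case it converges to $Y_1$.
\item The period map extends to an isomorphism of germs $\Def(Y_1)\to(\cP,\xi)$.
\end{enumerate}
\end{thry}
\begin{proof}
We begin with (2). By Borel's extension theorem \cite{Bo}, the period map $p$ extends holomorphically to a modification of $B$ on which the discriminant has normal crossings. Every point over $0$ lies on an arc whose general fibre is smooth. By Proposition \ref{Nec}(2), it maps to $\xi$. So $p$ maps a neighbourhood of $0$ into a Stein neighbourhood of $\xi$, and it extends holomorphically to $B$, with $p(0)=\xi$.

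By Proposition \ref{Nec}(1), $p^{-1}(\xi)=\{0\}$. The proof of that proposition also shows that $p^{-1}(\cD/\Gamma)=B^\circ$. Thus $p$ is a finite surjective map between normal germs of dimension $10$. It remains to show that its degree is one.

Near $\xi$, the space $\cD/\Gamma$ is $\cU/\Gamma_\delta$, where $\cU$ is a convex tube domain and
$$\Gamma_\delta=E_{10}(2)\rtimes O^+(E_{10})\,.$$
We may assume that $B^\circ$ is connected and finite over $\cU/\Gamma_\delta$. Near each point of $B^\circ$, the cover on which the rational double points are resolved is the deformation space of the resolution \cite{BW}. By the local Torelli theorem, its period map to $\cU$ is \'etale.

It follows that the normalization of $B^\circ\times_{\cU/\Gamma_\delta}\cU$ is finite and \'etale over $\cU$. Since $\cU$ is simply connected, $B^\circ=\cU/\Gamma'$, where $\Gamma'\subset\Gamma_\delta$ is the monodromy group. We have to prove that $\Gamma'=\Gamma_\delta$.

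The K3 cover of a smooth fibre is $\mathsf M\cup(L\times[0,1])\cup\iota\mathsf M$, and $\mathsf M$ is simply connected. A section of the torus bundle $L$ bounds on both sides, which gives a class meeting $\gamma$ once. So $\gamma$ is primitive, and we may take $\delta=\gamma$.

By Gabrielov \cite{Ga}, $H_2(\mathsf M,\Z)=E_{10}\oplus\Z\delta$ has a basis of vanishing cycles consisting of simple roots $\alpha_1,\dots,\alpha_{10}$ of $E_{10}$ and of $\alpha_1\pm\delta$, where $\alpha_1$ is the central vertex. The monodromy attached to a vanishing cycle $v$ acts on $N$ as the reflection in $v-\iota v$. Put $e_i=\alpha_i-\iota\alpha_i$. Then $e_i\cdot e_j=2\alpha_i\cdot\alpha_j$, so the $e_i$ form a basis of $\delta^\perp/\delta\simeq E_{10}(2)$.

The reflections in the $e_i$ generate the Weyl group of $E_{10}$, which is $O^+(E_{10})$. The product of the reflections in $e_1$ and in $e_1\pm2\delta$ is the translation by $\pm e_1$. Its conjugates generate all the translations. Hence $\Gamma'=\Gamma_\delta$, and (2) is proved.

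In (1), the condition is necessary by Proposition \ref{Nec}(2). Conversely, suppose that the period point of $S_t$ tends to $\xi$. Composing with $p^{-1}$ gives a holomorphic arc $b(t)$ in $B$, with $b(0)=0$ and $b(t)\in B^\circ$ for $t\neq0$. The minimal resolution of $Y_{b(t)}$ has the same period point as $S_t$, so it is isomorphic to $S_t$. Thus the family converges to $Y_1$.
\end{proof}

\end{document}
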